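\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable toric sheaves from monomial subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tipler's existence theorem for stable rank $2$ torsion-free toric sheaves on $\PP^n$ with vanishing higher Chern classes. The sheaves are kernels of surjections from an explicit reflexive sheaf onto structure sheaves of monomial subschemes, and their existence comes down to the sign of the coefficients of one polynomial. The argument reaches every pair $(c_1,c_2)$ that satisfies Schwarzenberger's conditions and $4c_2-c_1^2>2(n-1)^2$. In particular, it covers Tipler's families on $\PP^4$ and $\PP^5$, and answers his question about the constant in higher dimensions. We also give a short proof of his factorization theorem for equivariant injections.
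\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture predicts that a rank $2$ vector bundle on the complex projective space $\PP^n$ is a sum of line bundles as soon as $n\geq 7$ \cite{Har74}. For torus-equivariant bundles, this already holds when $n\geq 3$, by results of Kaneyama \cite{Kan} and Klyachko \cite{Kly}. Equivariant \emph{torsion-free} sheaves are far more abundant, and Tipler \cite{Tip25} has proposed to study the semistable case of the conjecture through their smoothings. A smoothable sheaf must have the Chern classes of a bundle. In rank $2$, this forces $c_k=0$ for $k\geq 3$, together with Schwarzenberger's congruences on $(c_1,c_2)$, recalled in Section \ref{sec:background}. The constructions of \cite{Tip25} lead to stable sheaves that pass these tests in every dimension.

\begin{theorem}[{\cite[Theorems 1.7, 1.8 and 1.9]{Tip25}}]
\label{theo:families}
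For each $t\in\N^*$, the following are Chern polynomials of slope stable, torus-equivariant, torsion-free sheaves of rank $2$:
\begin{enumerate}
\item on $\PP^n$, for any $n\geq 3$,
\[
1+(2mt+1)H+(m^2t^2+2mt)H^2,
\]
where $m\in\N^*$ is a suitable constant depending only on $n$, and $m=120$ for $n=5$;
\item on $\PP^4$,
\[
1+(12t+1)H+12t(3t+1)H^2
\]
and
\[
1+(12t+10)H+12(t+1)(4t+3)H^2.
\]
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. It yields the following stronger statement, where $\Delta=4c_2-c_1^2$ is the discriminant.

\begin{theorem}
\label{theo:main}
Let $n\geq 3$, and let $(c_1,c_2)\in\Z^2$ satisfy Schwarzenberger's conditions on $\PP^n$. If $\Delta>2(n-1)^2$, then $1+c_1H+c_2H^2$ is the Chern polynomial of a slope stable, torus-equivariant, torsion-free sheaf of rank $2$ on $\PP^n$.
\end{theorem}

We deduce Theorem \ref{theo:families} with $m=n!$ for all $n\geq 3$. Whether this value works was asked in \cite[Section 6.5]{Tip25}.

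The idea of looking for the sheaf $\cE$ inside a stable reflexive toric sheaf $\cF$ is Tipler's, and for odd $c_1$ we use the same $\cF$ as he does, up to a twist. In \cite{Tip25}, one passes from $\cF$ to $\cE$ by a chain of modifications of Perling's multifiltrations \cite{Per}, of which $p_k$ take place in codimension $k$. Their effect on Chern classes is obtained from Klyachko's formula and expanded by means of Stirling numbers. This leads to a nonlinear system for $(p_3,\ldots,p_n)$, whose solution has to be shown to be integral and non-negative. The system is solved by hand for $n=4,5$. For general $n$ it is treated asymptotically, the degree of $p_k$ in $t$ doubling at each step.

Our proof needs neither this machinery nor the system. We expand Chern characters in powers of $h=1-e^{-H}$, the Chern character of a hyperplane, and make two observations.
\begin{itemize}
\item After a suitable twist, the difference $\xi$ between $\ch(\cF)$ and the desired Chern character has non-negative coefficients (Lemma \ref{lem:positivity}). Their integrality is exactly Schwarzenberger's condition.
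\item Any combination of $h^2,\ldots,h^n$ with coefficients in $\N$ equals $\ch(\cO_Z)$ for a monomial subscheme $Z$ of a coordinate hyperplane (Lemma \ref{lem:monomial}).
\end{itemize}
The sheaf $\cE$ is then the kernel of a surjection $\cF\to\cO_Z$ with $\ch(\cO_Z)=\xi$.

The second observation is classical. It follows from Macaulay's description of Hilbert polynomials by lexicographic ideals \cite{Mac,Got}, because Hilbert polynomials are closed under sums. See \cite{Bre} and \cite[Section 3]{Del} for arguments of this kind, and \cite{Sta} for a recursive description of those ideals. Dellaca \cite{Del} also used this theory to bound Chern classes of globally generated sheaves. The case that we need takes a few lines, and we prove it directly. What we add is the first observation, which makes it applicable.

Although we have no use for it above, we also reprove the structural result of \cite{Tip25}. There, an injection $\cE\to\cF$ of torsion-free sheaves of equal rank is called \emph{elementary} when $\cF/\cE$ is a torsion-free sheaf of rank one on an integral closed subscheme.

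\begin{theorem}[{\cite[Theorem 1.2]{Tip25}}]
\label{theo:factorization}
On a smooth toric variety, every equivariant injection $\cE\to\cF$ of equivariant torsion-free sheaves of equal rank is a composition of equivariant elementary injections
\[
\cE=\cE_0\to\cE_1\to\ldots\to\cE_p=\cF
\]
such that $i\mapsto\dim(\cE_{i+1}/\cE_i)$ is non-decreasing.
\end{theorem}

The original proof works with multifiltrations. Tipler later indicated a geometric one \cite[Section 3.2]{Tip26}, by successive inductions on the dimension, the number of components, the multiplicity and the rank. Ours repeats a single step, adapted from the usual construction of a prime filtration of a module. The results of \cite{Tip25} on smoothability are not discussed here.

\subsection*{Organisation}
Section \ref{sec:background} rewrites Schwarzenberger's conditions in terms of $h$. We study the sheaf $\cF$ in Section \ref{sec:reflexive} and construct the subscheme $Z$ in Section \ref{sec:monomial}. Theorems \ref{theo:main} and \ref{theo:families} follow in Section \ref{sec:applications}. Section \ref{sec:factorization}, which is independent of the others, proves Theorem \ref{theo:factorization}.

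\subsection*{Notations}
We work over $\C$. The torus $T=(\C^*)^n$ acts on $\PP^n$ by scaling the last $n$ of the coordinates $z_0,\ldots,z_n$, and a \emph{toric sheaf} is a coherent sheaf with a $T$-equivariant structure. We set
\[
D_i=\{z_i=0\},\qquad L_k=\{z_0=\ldots=z_{k-1}=0\},
\]
so that $L_k$ has codimension $k$ and $L_1=D_0$. The hyperplane class is $H$, and Chern classes are viewed as integers. Stability always means slope stability. Finally, $(x)_k=x(x+1)\cdots(x+k-1)$ is the rising factorial, with $(x)_0=1$.

\section{Background on Chern characters}
\label{sec:background}

Set $h=1-e^{-H}$. The classes $1,h,\ldots,h^n$ form a basis of the cohomology ring $\C[H]/\langle H^{n+1}\rangle$. The Koszul resolution and the binomial series give
\begin{equation}
\label{eq:basic}
\ch(\cO_{L_k})=h^k,\qquad e^{xH}=(1-h)^{-x}=\sum_{k=0}^n (x)_k\,\frac{h^k}{k!}\quad(x\in\C).
\end{equation}
Given $(c_1,c_2)\in\Z^2$, write $1+c_1H+c_2H^2=(1+\alpha H)(1+\beta H)$ with $\alpha,\beta\in\C$, and put
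\[
u_k=(\alpha)_k+(\beta)_k.
\]
By symmetry, $u_k$ is a polynomial in $c_1$ and $c_2$ with integer coefficients. By Newton's identities, a coherent sheaf has rank $2$ and Chern polynomial $1+c_1H+c_2H^2$ if and only if its Chern character is
\begin{equation}
\label{eq:target}
v:=e^{\alpha H}+e^{\beta H}=\sum_{k=0}^n u_k\,\frac{h^k}{k!}.
\end{equation}
\emph{Schwarzenberger's conditions} on $\PP^n$ \cite[Appendix One]{Hirz} are the congruences
\begin{equation}
\label{eq:schwarzenberger}
u_k\equiv 0 \pmod{k!},\qquad 2\leq k\leq n.
\end{equation}
They say that $v$ has integer coefficients in the basis $(h^k)$.

Twisting by $\cO(l)$ adds $l$ to both $\alpha$ and $\beta$, and multiplies $v$ by $(1-h)^{-l}$. It therefore preserves $\Delta$ and \eqref{eq:schwarzenberger}, as well as stability and equivariance. In proving Theorem \ref{theo:main}, we may thus replace $c_1$ by any integer of the same parity, keeping $\Delta$ fixed.

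\section{The reflexive sheaf}
\label{sec:reflexive}

\subsection{Normalisation}
\label{sec:normalisation}
Let $(c_1,c_2)$ be as in Theorem \ref{theo:main}, and let $a\in\{1,2\}$ have the parity of $c_1$. Then $\Delta\equiv 3a^2 \pmod 4$, and $\Delta>8$ implies $\Delta\geq 3a^2$. By Euclidean division, we can write
\begin{equation}
\label{eq:division}
\Delta=3a^2+4(ab+\varepsilon),\qquad b\in\N,\quad \varepsilon\in\{0,a-1\}.
\end{equation}
After a twist, we assume that $c_1=2b+a$. Then
\[
\alpha=b+\gamma,\qquad \beta=\bar\alpha,\qquad\text{where}\quad \gamma=\frac{a+i\sqrt{\Delta}}{2}.
\]
Note that $\gamma^2=a\gamma-|\gamma|^2$ and $|\gamma|^2=a(a+b)+\varepsilon$. For item (1) of Theorem \ref{theo:families}, only the case $a=1$, $\varepsilon=0$ is needed.

\subsection{Resolution and stability}
Define a rank $2$ sheaf $\cF$ by the exact sequence
\begin{equation}
\label{eq:resolution}
0\to\cO(-a)\xrightarrow{\;(z_0^a,\,z_1^{a+b},\,z_2^{a+b})\;}\cO\oplus\cO(b)\oplus\cO(b)\to\cF\to 0.
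\end{equation}

\begin{lemma}
\label{lem:reflexive}
The sheaf $\cF$ is toric, torsion-free and stable, and it admits an equivariant surjection onto $\cO_{L_1}$.
\end{lemma}

\begin{proof}
The components of the first map in \eqref{eq:resolution} are the natural inclusions of $\cO(-aD_0)$ into $\cO$ and into $\cO((a+b)D_j-aD_0)$, for $j=1,2$. These are equivariant, so $\cF$ is toric. The projection onto the first summand, followed by $\cO\to\cO_{L_1}$, vanishes on $\cO(-aD_0)$. It induces the required surjection.

Away from $L_3$, the sheaf $\cF$ is locally free. At a point of $L_3$, it has projective dimension at most one over a regular local ring of dimension at least three, hence depth at least two. It follows that $\cF$ is torsion-free, and that it has depth at least two at all points of codimension at least two. Such a sheaf is reflexive \cite[Proposition 1.3]{Har80}.

Stability now follows by the standard argument. A rank one subsheaf of degree $l$ has double dual $\cO(l)$, which still injects into $\cF$. Hence $H^0(\cF(-l))\neq 0$. As $H^1(\cO(-a-l))=0$, the sequence \eqref{eq:resolution} gives $l\leq b$, whereas the slope of $\cF$ is $b+\frac a2$.
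\end{proof}

\subsection{The Chern character}
We now compare $\ch(\cF)$ with the class $v$ of \eqref{eq:target}.

\begin{lemma}
\label{lem:positivity}
We have $\ch(\cF)-v=\xi_2h^2+\ldots+\xi_nh^n$ with all $\xi_k\in\N$.
\end{lemma}

\begin{proof}
Along with $u_k=2\re\big((\alpha)_k\big)$, consider $w_k=2\re\big(\gamma\cdot(\alpha)_k\big)$. From $(\alpha)_{k+1}=(b+k+\gamma)(\alpha)_k$ and $\gamma^2=a\gamma-|\gamma|^2$, we get
\begin{align}
u_{k+1}&=(b+k)\,u_k+w_k, \label{eq:u}\\
w_{k+1}&=(a+b+k)\,w_k-|\gamma|^2u_k. \label{eq:w}
\end{align}
Starting from $u_0=2$ and $w_0=a$, this gives
\[
u_1=2b+a,\qquad w_1=-a(a+b)-2\varepsilon,\qquad u_2=2(b)_2-a(a-1)-2\varepsilon.
\]
In particular, $w_1<0$ and $u_2\leq 2(b)_2$. By \eqref{eq:resolution}, we have $\ch(\cF)=1+2(1-h)^{-b}-(1-h)^a$. Since $a\leq 2$, formulae \eqref{eq:basic} and \eqref{eq:target} yield
\[
\ch(\cF)-v=\varepsilon h^2+\sum_{k=3}^n\frac{2(b)_k-u_k}{k!}\,h^k.
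\]
The coefficients are integers by \eqref{eq:schwarzenberger}. It remains to show that $u_k\leq 2(b)_k$ for $3\leq k\leq n$.

For $j\geq0$, the argument of $\alpha+j$ lies in $(0,\frac\pi2)$. For $j\geq 1$, we bound it by its tangent:
\[
\arg(\alpha+j)\leq\frac{\sqrt\Delta}{2b+a+2}\leq\frac{4}{\sqrt\Delta}.
\]
The last inequality holds because \eqref{eq:division} gives $\Delta=4b+3$ if $a=1$, and $\Delta\leq 8b+16$ if $a=2$. Hence the argument $\theta_k=\sum_{j=0}^{k-1}\arg(\alpha+j)$ of $(\alpha)_k$ increases with $k$, and the hypothesis $\Delta>2(n-1)^2$ gives
\[
\theta_n<\frac\pi2+\frac{4(n-1)}{\sqrt\Delta}<\frac\pi2+2\sqrt2<\frac{3\pi}{2}.
\]

Fix $3\leq k\leq n$. If $\theta_k\geq\frac\pi2$, then $u_k\leq 0\leq 2(b)_k$. Otherwise, $u_1,\ldots,u_k$ are all positive. As $w_1<0$, \eqref{eq:w} shows that $w_1,\ldots,w_k$ are all negative. Then \eqref{eq:u} gives
\[
u_k\leq(b+k-1)\cdots(b+2)\,u_2\leq 2(b)_k.\qedhere
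\]
\end{proof}

\section{Monomial subschemes and Chern characters}
\label{sec:monomial}

The next lemma rests on the fact that dividing by $1-h$ preserves the non-negativity of coefficients.

\begin{lemma}
\label{lem:monomial}
Let $1\leq k\leq n$, and let $\xi=\sum_{j=k+1}^n\xi_jh^j$ with all $\xi_j\in\N$. Then there is a closed subscheme $Z\subset L_k$, defined by monomials, such that $\ch(\cO_Z)=\xi$.
\end{lemma}

\begin{proof}
We use descending induction on $k$ and, for fixed $k$, induction on $\xi_{k+1}$. If $k=n$, then $\xi=0$ and we take $Z=\emptyset$. If $k<n$ and $\xi_{k+1}=0$, the induction hypothesis provides $Z\subset L_{k+1}\subset L_k$. If $\xi_{k+1}>0$, consider
\[
\xi'=\frac{\xi-h^{k+1}}{1-h}=(\xi-h^{k+1})(1+h+\ldots+h^n).
\]
This is again a combination of $h^{k+1},\ldots,h^n$ with coefficients in $\N$, and $\xi'_{k+1}=\xi_{k+1}-1$. Thus $\xi'=\ch(\cO_{Z'})$, where $Z'\subset L_k$ is defined by a monomial ideal $I'\subset\C[z_k,\ldots,z_n]$. Let $Z\subset L_k$ be defined by $z_kI'$. From the exact sequence
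\[
0\to\cO_{Z'}(-1)\xrightarrow{\;z_k\;}\cO_Z\to\cO_{L_{k+1}}\to 0,
\]
we obtain $\ch(\cO_Z)=(1-h)\xi'+h^{k+1}=\xi$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Proof of Theorem \ref{theo:main}}
Normalise $(c_1,c_2)$ as in Section \ref{sec:normalisation}. By Lemmas \ref{lem:positivity} and \ref{lem:monomial}, there is a monomial, hence $T$-invariant, subscheme $Z\subset L_1$ with $\ch(\cO_Z)=\ch(\cF)-v$. Using the surjection of Lemma \ref{lem:reflexive}, set
\[
\cE=\ker\big(\cF\to\cO_{L_1}\to\cO_Z\big).
\]
This is a torsion-free toric sheaf with $\ch(\cE)=v$. It therefore has rank $2$ and Chern polynomial $1+c_1H+c_2H^2$. It has the same slope as $\cF$, and its rank one subsheaves are subsheaves of $\cF$, so it is stable. \qed

\subsection{Proof of Theorem \ref{theo:families}}
We check the hypotheses of Theorem \ref{theo:main}. When $c_2=0$, the roots $\alpha,\beta$ are $c_1$ and $0$. As $u_k$ is an integer polynomial in $(c_1,c_2)$, it follows that in general
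\[
u_k\equiv(c_1)_k\pmod{c_2},\qquad k\geq 1.
\]
Since $k!$ divides $(c_1)_k$, the $k$-th congruence in \eqref{eq:schwarzenberger} holds whenever $k!$ divides $c_2$.

For item (1), take $m=n!$, which equals $120$ when $n=5$. Then $n!$ divides $c_2=mt(mt+2)$, and
\[
\Delta=4mt-1\geq 4n(n-1)-1>2(n-1)^2.
\]

For item (2), the discriminants are $24t-1$ and $48t^2+96t+44$, and both exceed $18$. In both families, $12$ divides $c_2$. This gives \eqref{eq:schwarzenberger} for $k=2,3$, and also for $k=4$, because
\[
u_4=(c_1)_4+2c_2\,(c_2-2c_1^2-9c_1-11).
\]
The theorem follows. \qed

\begin{example}
The construction is explicit in every dimension. For the first family on $\PP^4$, put $d=6t$. Then $(a,b,\varepsilon)=(1,d-1,0)$, and \eqref{eq:u} and \eqref{eq:w} give
\[
\ch(\cF)-v=\frac{d^2}{2}\,h^3+\frac{d^2(4d+5)}{12}\,h^4.
\]
The proof of Lemma \ref{lem:monomial} produces the ideal $(z_0,z_1,z_2^{p+1},z_2^pz_3^q)$, with
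\[
p=\xi_3=\frac{d^2}{2},\qquad q=\xi_4+\binom p2=\frac{d^2(2d+1)}{6}+\frac{d^4}{8}.
\]
These agree with the numbers $p_3$ and $p_4$ of elementary injections found in \cite[Section 6.3]{Tip25}. For $t=1$, we get $(p,q)=(18,240)$, and $\cE(1)$ has Chern polynomial $1+13H+48H^2$.
\end{example}

\section{Factorization into elementary injections}
\label{sec:factorization}

We use the following standard fact \cite[Chapter IV, \S 3.1, Proposition 1]{Bou}. If a ring and a module over it are graded by a torsion-free abelian group, then each associated prime of the module is homogeneous, and is the annihilator of a homogeneous element.

\begin{proof}[Proof of Theorem \ref{theo:factorization}]
Denote the variety by $X$, and assume that $\cQ=\cF/\cE$ is not zero. Choose an associated point $\eta$ of $\cQ$ whose closure $V$, taken with its reduced structure, has minimal dimension $d$. Then no non-zero local section of $\cQ$ has support of dimension less than $d$. Let $U$ be an invariant affine open set containing $\eta$. The module $\Gamma(U,\cQ)$ is graded by the characters of the torus. By the fact above, $V$ is invariant, and $\Gamma(U,\cI_V)$ is the annihilator of a weight vector $s\in\Gamma(U,\cQ)$.

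Let $\cR\subset\cQ$ be the coherent subsheaf of those sections that are killed by $\cI_V$ and whose germ at $\eta$, when defined, lies in $\cO_{X,\eta}\cdot s$. The torus preserves both conditions, so $\cR$ is equivariant. It is an $\cO_V$-module of rank one. Its associated points lie in $V$ and are associated to $\cQ$, so $\eta$ is the only one, by minimality of $d$. Thus $\cR$ is torsion-free on $V$. If $\cE_1\subset\cF$ denotes the preimage of $\cR$, the injection $\cE\to\cE_1$ is therefore equivariant and elementary.

Suppose that a local section $f$ of $\cQ$ belongs to $\cR$ away from a closed set $Y$ of dimension less than $d$. Then $\cI_V\cdot f$ is supported on $Y$, so it vanishes. As $\eta\notin Y$, the condition on the germ holds as well, and $f$ belongs to $\cR$. Hence the associated points of $\cF/\cE_1=\cQ/\cR$ have closures of dimension at least $d$.

We repeat this step with $\cE_1$ in place of $\cE$, and so on. The dimensions of the successive quotients do not decrease, and the strictly increasing chain $\cE\subset\cE_1\subset\cE_2\subset\ldots$ reaches $\cF$ by noetherianity.
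\end{proof}

This proof only uses that $X$ is covered by invariant affine open sets. It thus applies to normal toric varieties and, taking the trivial torus, to arbitrary varieties; compare \cite{Tip26}.

\end{document}
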